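\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf An Elementary Comparison of the Switch and Curveball Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The switch and Curveball algorithms sample binary matrices with fixed row and column sums. Carstens and Kleer compared their relaxation times by means of the spectrum of the Johnson graphs. We give a short, self-contained proof of their theorem that does not use this spectrum. One inequality comes from discarding a square in a sum over cliques, and the other from discarding all edges outside a matching. The proof allows forbidden entries and gives slightly better constants. It also shows that the switch chain has no negative eigenvalues when there are at least three columns.
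\end{abstract}

\section{Introduction}
A common way to sample an $m \times n$ binary matrix with prescribed row and column sums (marginals) is to start from one such matrix and repeatedly modify it at random. We are concerned with two rules for doing so: the switch algorithm of Kannan, Tetali and Vempala (KTV) \cite{KTV}, and the Curveball algorithm \cite{Verhelst,Strona} in the form given by Verhelst. Both begin each step by drawing a pair of rows uniformly at random.

The switch algorithm next draws a pair of columns uniformly at random. If the four selected entries form one of the patterns
$$
\begin{pmatrix} 1 & 0 \\ 0 & 1 \end{pmatrix}
\qquad \text{and} \qquad
\begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix},
$$
it writes the other pattern in their place. This is a \emph{switch}. In all other cases the matrix stays as it is.

The Curveball algorithm instead takes all columns in which the two rows differ, and shuffles these columns, within the two rows, by a uniformly random permutation. This is a \emph{trade}. For instance, if the two rows are
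$$
\begin{pmatrix}
\mathbf{1} & 1 & \mathbf{0} & 0 & \mathbf{0} \\
\mathbf{0} & 1 & \mathbf{1} & 0 & \mathbf{1}
\end{pmatrix},
$$
then the bold columns are shuffled, with three equally likely outcomes.

One may also prescribe \emph{forbidden entries}, which have to remain zero. Both algorithms then leave untouched every column with a forbidden entry in one of the two selected rows. We prove the following for arbitrary marginals and forbidden entries, under the usual assumption that the switch chain is irreducible.

\begin{theorem}[Relaxation time comparison]\label{thm:main}
Let $n \geq 3$ and let $r_{\max}$ be the largest row sum. Neither the switch chain nor the Curveball chain has a negative eigenvalue, and their relaxation times $(1-\lambda_*^s)^{-1}$ and $(1-\lambda_*^c)^{-1}$ satisfy
$$
\frac{4}{n(n-1)}\,(1-\lambda_*^s)^{-1} \ \leq \ (1-\lambda_*^c)^{-1} \ \leq \ \min\left\{1, \frac{2r_{\max}(r_{\max}+1)}{n(n-1)}\right\}(1-\lambda_*^s)^{-1}.
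$$
\end{theorem}

\noindent This contains the main result of Carstens and Kleer \cite[Theorems 1 and 13]{CK}. Their lower bound has $2$ in place of $4$, and their upper bound has
$$
\frac{(2r_{\max}+1)^2}{2n(n-1)} = \frac{2r_{\max}(r_{\max}+1) + \frac12}{n(n-1)}
$$
as the second term of the minimum. The hypothesis $n \geq 3$ is that of their Theorem 13, and it is necessary (Remark \ref{rem:sharp}). The only outside result that our proof uses is the spectral theorem for real symmetric matrices.

\subsection{Related work}
Carstens and Kleer \cite{CK,CK18} observed that, once a pair of rows is fixed, the state space splits into Johnson graphs, on which a switch moves along an edge and a trade samples a node uniformly. We keep this decomposition. They go on to prove a general comparison theorem for heat-bath chains, and verify its hypothesis for three choices of parameters from the known formula for all eigenvalues of a Johnson graph (see, e.g., \cite{BH}). The values $n = 3,4$ require a further check. Here the general theorem, the eigenvalue formula and these verifications are replaced by Lemma \ref{lem:local}, which is proved in two paragraphs and then summed.

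Fu, Qin and Wang \cite{FQW} recently proved the KTV conjecture, that the switch chain without forbidden entries mixes rapidly for all marginals. Their Lemma 3.1 is the left inequality of Theorem \ref{thm:main} in that setting, stated for the lazy chain, and it already has the improved constant. It is proved by constructing a coupling on each Johnson graph and applying the path coupling theorem. That lemma does not treat the right inequality or the sign of the eigenvalues. Our proof needs no coupling.

Lemma \ref{lem:local} is not new as a statement, since it follows from the eigenvalue formula, and both devices in its proof have been used before. Partitioning the edges into cliques is a standard way to bound the least eigenvalue of a graph, see, e.g., \cite{CEG,CCD}. Estimating a spectral gap by first making an eigenfunction odd under a reflection is an idea of Klartag \cite{Klartag} in convex geometry, developed by Barthe and Cordero-Erausquin \cite{BC}. On Johnson graphs, differences of an eigenfunction under a transposition appear in work of Vorob'ev, Mogilnykh and Valyuzhenich \cite{VMV}. Our contribution is to notice that the crudest forms of these two devices already give the whole theorem.

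Finally, comparing chains through their quadratic (Dirichlet) forms is the method of Diaconis and Saloff-Coste \cite{DSC}. That the Curveball chain has no negative eigenvalues is an instance of a theorem of Dyer, Greenhill and Ullrich \cite{DGU}, and we include the one-line reason.

\section{Framework}
Real functions on a finite set are treated as column vectors, with $\|f\|^2 = \sum_x f(x)^2$. For symmetric matrices, $M \preceq M'$ means that $f^TMf \leq f^TM'f$ for all $f$.

\subsection{Markov chain definitions}
Let $P$ be a symmetric transition matrix on a set $\Omega$ with at least two elements, and let $1 = \lambda_0 \geq \lambda_1 \geq \dots \geq \lambda_{|\Omega|-1}$ be its eigenvalues. The \emph{relaxation time} is $(1-\lambda_*)^{-1}$, where $\lambda_* = \max_{k \geq 1}|\lambda_k|$. If $0 \preceq P$, then $\lambda_* = \lambda_1$. Expanding the squares shows that
\begin{equation}\label{eq:dirichlet}
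f^T(I-P)f = \sum_{\{A,B\} \subseteq \Omega} P(A,B)\,\big(f(A)-f(B)\big)^2,
\end{equation}
and the spectral theorem gives
\begin{equation}\label{eq:rayleigh}
1-\lambda_1 = \min\Big\{ f^T(I-P)f \ : \ \|f\| = 1, \ \sum_{A \in \Omega} f(A) = 0 \Big\}.
\end{equation}

\subsection{Johnson graphs}
Let $X$ be a set of $u+l$ elements, where $u,l \geq 0$. The nodes of the Johnson graph $J(u+l,u)$ are the $u$-element subsets of $X$. Two nodes are adjacent if one arises from the other by exchanging a single element. The graph is connected, as any node can be turned into any other by successive exchanges. For a function $f$ on the nodes, with mean $\bar f$, put
$$
Q(f) = \sum_{\text{edges } \{S,T\}} \big(f(S)-f(T)\big)^2
\qquad \text{and} \qquad
V(f) = \sum_{S} \big(f(S)-\bar f\,\big)^2 .
$$

\begin{lemma}\label{lem:local}
Every function $f$ on the nodes of $J(u+l,u)$ satisfies
$$
2\,V(f) \ \leq \ Q(f) \ \leq \ u(l+1)\,V(f).
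$$
\end{lemma}

\begin{proof}
We may assume $u,l \geq 1$, as otherwise there is only one node. Adding a constant to $f$ changes neither $Q$ nor $V$, so we may also assume that $f$ has mean zero. Then $V(f) = \|f\|^2$.

\emph{Upper bound.} For each $(u-1)$-element set $R \subset X$, the $l+1$ nodes containing $R$ form a clique. The edges of this clique contribute
$$
(l+1)\sum_{S \supset R} f(S)^2 - \Big(\sum_{S \supset R} f(S)\Big)^2 \ \leq \ (l+1)\sum_{S \supset R} f(S)^2
$$
to $Q(f)$. Each edge $\{S,T\}$ lies in exactly one such clique, namely that of $R = S \cap T$, and each node lies in exactly $u$ of them. Summing over $R$ gives $Q(f) \leq u(l+1)\|f\|^2$.

\emph{Lower bound.} We have $Q(f) = f^TLf$, where $L$ is the Laplacian matrix of the graph. As $L$ is symmetric and sends constants to zero, it preserves the space of mean-zero functions. Let $\mu$ be its least eigenvalue on this space, with eigenvector $h$. We must show that $\mu \geq 2$. Since $h$ is not constant, it differs at the two ends of some edge. These ends are interchanged by a transposition $\tau$ of $X$, so the function
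$$
g(S) = h(S) - h(\tau S)
$$
is not identically zero. Since $\tau$ is an automorphism of the graph, $Lg = \mu g$. Moreover $g(\tau S) = -g(S)$, so $g$ vanishes on the nodes fixed by $\tau$. The other nodes are matched in pairs by the edges $\{S,\tau S\}$, and such an edge contributes $4g(S)^2 = 2g(S)^2 + 2g(\tau S)^2$ to $Q(g)$. Discarding all other edges, we get
\[
\mu\|g\|^2 = Q(g) \geq 2\|g\|^2. \qedhere
\]
\end{proof}

\section{Binary matrices and the two chains}
Let $\Omega$ be the set of binary $m \times n$ matrices that have the given marginals and vanish on the forbidden entries. We assume that $|\Omega| \geq 2$ and, as in \cite{CK}, that the switch chain is irreducible. We write $P_s$ and $P_c$ for the transition matrices of the switch and Curveball chains.

\begin{definition}[Binomial neighborhood \cite{Verhelst,CK}]
For rows $i < j$, let $\mathcal{R}_{ij}$ be the partition of $\Omega$ into classes of matrices that agree outside rows $i$ and $j$. These classes are called \emph{binomial neighborhoods}.
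\end{definition}

Fix $\mathcal{N} \in \mathcal{R}_{ij}$. For each column $k$, the sum $A(i,k) + A(j,k)$ is the same for all $A \in \mathcal{N}$. Let $X$ be the set of columns for which this sum is $1$ and neither of the two entries is forbidden. The entries in every other column are forced. A matrix in $\mathcal{N}$ is therefore determined by the set $S = \{k \in X : A(i,k) = 1\}$, and the only constraint on $S$ is that it has the size $u$ dictated by the row sums. Put $l = |X| - u$. Using row $j$ instead of row $i$ if necessary, we may assume that $u \leq l$. Thus
\begin{equation}\label{eq:ul}
u \leq l \leq r_{\max} \qquad \text{and} \qquad u + l \leq n.
\end{equation}
This identifies $\mathcal{N}$ with the node set of $J(u+l,u)$. For a function $f$ on $\Omega$, we let $Q_{\mathcal{N}}(f)$ and $V_{\mathcal{N}}(f)$ be the values of $Q$ and $V$ at the restriction of $f$ to $\mathcal{N}$.

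Once rows $i$ and $j$ have been drawn, the switch algorithm moves from $S$ to each adjacent node with probability $\binom{n}{2}^{-1}$, and otherwise stays at $S$. So $P_s$ is symmetric, and by (\ref{eq:dirichlet}),
\begin{equation}\label{eq:switch}
\binom{n}{2}\, f^T(I-P_s)f = \binom{m}{2}^{-1} \sum_{i<j} \ \sum_{\mathcal{N} \in \mathcal{R}_{ij}} Q_{\mathcal{N}}(f).
\end{equation}
A trade on rows $i$ and $j$ moves to a uniformly random element of $\mathcal{N}$. Its transition matrix is the orthogonal projection that replaces $f$ by its mean on each class of $\mathcal{R}_{ij}$. As $P_c$ is the average of these projections, we have $0 \preceq P_c \preceq I$ and
\begin{equation}\label{eq:curveball}
f^T(I-P_c)f = \binom{m}{2}^{-1} \sum_{i<j} \ \sum_{\mathcal{N} \in \mathcal{R}_{ij}} V_{\mathcal{N}}(f).
\end{equation}

\subsection{KTV-switch chain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
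By (\ref{eq:ul}), every binomial neighborhood has
$$
u(l+1) \ \leq \ K := \min\left\{\binom{n}{2},\ r_{\max}(r_{\max}+1)\right\}.
$$
For the first term of the minimum, note that $u \leq 1$ gives $u(l+1) \leq n \leq \binom{n}{2}$, because $n \geq 3$, while $u \geq 2$ gives $u \leq n/2$ and $l + 1 \leq n-1$. Comparing (\ref{eq:switch}) and (\ref{eq:curveball}) term by term with Lemma \ref{lem:local}, we obtain
\begin{equation}\label{eq:sandwich}
2\,(I-P_c) \ \preceq \ \binom{n}{2}(I-P_s) \ \preceq \ K\,(I-P_c).
\end{equation}
Since $K \leq \binom{n}{2}$, the right inequality gives $0 \preceq P_c \preceq P_s$. Hence neither chain has a negative eigenvalue, and $\lambda_* = \lambda_1$ for both. Now (\ref{eq:rayleigh}) turns (\ref{eq:sandwich}) into
$$
2\,(1-\lambda_*^c) \ \leq \ \binom{n}{2}(1-\lambda_*^s) \ \leq \ K\,(1-\lambda_*^c),
$$
which rearranges to the stated bounds.
\end{proof}

\begin{remark}\label{rem:sharp}
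If $r_{\max} = 1$, then $K = 2$, and both bounds in Theorem \ref{thm:main} hold with equality. For $n = 2$ the upper bound can fail, with our constant as well as with that of \cite{CK}. Take row sums $(1,1,1)$, column sums $(1,2)$ and no forbidden entries. There are three states, every entry of $P_s$ is $1/3$, and $P_c = (I+P_s)/2$. The switch chain then has relaxation time $1$, and the Curveball chain has relaxation time $2$.
\end{remark}

\subsection{Edge-switch chain}
The same inequality covers the other switch chain considered in \cite{CK}. Let $\rho$ be the number of ones in a matrix of $\Omega$. The \emph{edge-switch chain} draws two of these ones uniformly at random, and performs the switch that removes them if there is one. Each available switch is thus made with probability $\binom{\rho}{2}^{-1}$.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, the edge-switch chain satisfies
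$$
1-\lambda_*^{edge} \ \leq \ r_{\max}(r_{\max}+1)\,\frac{m(m-1)}{\rho(\rho-1)} \cdot (1-\lambda_*^c).
$$
If all row sums equal $d$, then $1-\lambda_*^{edge} \leq (1+1/d)(1-\lambda_*^c)$.
\end{corollary}

\begin{proof}
By (\ref{eq:dirichlet}) and (\ref{eq:sandwich}),
$$
\binom{\rho}{2}(I-P_{edge}) = \binom{m}{2}\binom{n}{2}(I-P_s) \ \preceq \ K\binom{m}{2}(I-P_c).
$$
The first claim follows from (\ref{eq:rayleigh}), since $\lambda_*^{edge} \geq \lambda_1^{edge}$ and $\lambda_*^c = \lambda_1^c$. If all row sums equal $d$, then $\rho = md$, and the factor is $(d+1)(m-1)/(md-1) \leq (d+1)/d$.
\end{proof}

For square matrices with all marginals equal to $d$, the corresponding factor in \cite[Theorem 15]{CK} is $1 + 1/d + 1/(4d^2)$.

\section{Conclusion}
The comparison of the switch and Curveball chains rests on two features of a Johnson graph. Its edges split into cliques with few cliques at each node, and each edge belongs to a matching whose ends are interchanged by an automorphism that fixes all other nodes. Both can be read off from the definition of a switch. It would be interesting to look for the same features in other exchange chains, where the local spectrum may not be known.

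\end{document}
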